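\documentclass[10pt]{amsart}

\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\bbP{\mathbb{P}}
\def\bbQ{\mathbb{Q}}
\def\bbT{\mathbb{T}}
\def\bbZ{\mathbb{Z}}
\def\bfa{\mathbf{a}}
\def\bfd{\mathbf{d}}
\def\bfe{\mathbf{e}}
\def\bff{\mathbf{f}}
\def\bfq{\mathbf{q}}
\def\bfx{\mathbf{x}}
\def\bfy{\mathbf{y}}
\def\bfz{\mathbf{z}}
\def\bfQ{\mathbf{Q}}
\def\bfPhi{\mathbf{\Phi}}
\def\calF{\mathcal{F}}
\def\ve{\varepsilon}
\def\Qsf{\bbQ_{\mathrm{sf}}}
\def\Trop{\mathrm{Trop}}

\begin{document}

\title[Separation formulas in generalized cluster algebras]
{A short proof of the separation formulas in generalized cluster algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
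We give a short and self-contained proof of Nakanishi's formulas for the cluster
variables and coefficients of a generalized cluster algebra.
The formulas are derived from one matrix identity,
without the recurrence relations for $c$-vectors, $g$-vectors, and $F$-polynomials.
The polynomiality of the $F$-polynomials, together with the Laurent property,
is obtained by comparing two expansions in a single coefficient,
without any coprimality argument.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{Nak15} Nakanishi extended the {\em separation formulas\/} of
Fomin and Zelevinsky \cite{FZ07} to the generalized cluster algebras of
Chekhov and Shapiro \cite{CS14} with normalized, quasi-reciprocal coefficients.
The formulas read
\begin{align}
\label{eq:intro}
y^t_i=\prod_{j=1}^n y_j^{c^t_{ji}}\prod_{j=1}^n F^t_j\vert_{\bbP}(\bfy,\bfz)^{b^t_{ji}},
\qquad
x^t_i=\Biggl(\prod_{j=1}^n x_j^{g^t_{ji}}\Biggr)
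\frac{F^t_i\vert_{\calF}(\hat\bfy,\bfz)}{F^t_i\vert_{\bbP}(\bfy,\bfz)}.
\end{align}
They hold in every semifield $\bbP$, although the {\em $c$-vectors}, {\em $g$-vectors},
and {\em $F$-polynomials\/} in them are read off from one special pattern,
the one with principal coefficients.
It is a part of the result that these data are well defined,
and in particular that the $F^t_i$ are polynomials.

The proof in \cite{Nak15} follows \cite{FZ07}; see also \cite{NR16}.
It starts from the Laurent property of \cite{CS14}, which rests on the caterpillar lemma
of \cite{FZ02} and hence on a coprimality argument.
Further inductions give the polynomiality in the coefficients, the homogeneity,
and the comparison of an arbitrary pattern with the principal one.
A second known route is to write down recurrence relations for the
$c$-vectors, $g$-vectors, and $F$-polynomials, and to check that the right hand sides of
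\eqref{eq:intro} then obey the mutation rules.
It is taken in \cite[Part I, Theorem 4.16]{Nak23} for ordinary cluster algebras,
and recently by Amagai \cite{Ama26} for generalized ones, including non-normalized ones.
On this route the polynomiality remains a separate matter, supplied by the Laurent property.

In this paper we prove the whole statement, polynomiality included,
from the definition of mutations.
There are two points.
Firstly, we {\em postpone the normalization\/} of the $F$-polynomials.
We simply collect the exchange factors met along a path into functions $f^t_i$.
The separation formulas for these functions take one line each
(Proposition \ref{prop:rough}).
Dividing $f^t_i$ by its tropical value at the very end produces the
$c$-vectors, $g$-vectors, and $F$-polynomials all at once,
so that their recurrence relations are never needed.
Secondly, we {\em replace coprimality by a comparison of coefficients}.
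Seen from one nearby seed, a cluster variable is a Laurent polynomial in one coefficient
$u=y_k^{\pm1}$ over the field of fractions of a ring $A$.
Seen from another, it is a Laurent series in $u$ over $A$ itself.
Hence it is a Laurent polynomial over $A$ (Proposition \ref{prop:Laurent}).

Several ingredients are borrowed.
The matrix form of the mutation of $B$ is that of \cite{BFZ05},
and the splitting of a mutation into a monomial map and an exchange factor
is due to Fock and Goncharov \cite{FG09}.
The functions $f^t_i$ are close relatives of the products in Gupta's formula
\cite{LMN21,FPY24}.
There the sign of each splitting is the tropical one, which requires the
sign-coherence of $c$-vectors, and the separation formulas are already available;
here the sign is constant, and the formulas are the outcome.
The induction through the two seeds $t_1$ and $t_3$ in Proposition \ref{prop:Laurent}
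is the one of \cite{FZ02}, and the use of generic coefficients in it is also known
\cite[Chapter 3]{FWZ16}.
Our contribution consists of the two points above.
Sign-coherence and positivity are neither used nor proved here.

\section{Generalized cluster patterns}

In this section we fix the setting, which is that of \cite{Nak15},
and we put the mutation rule in matrix form.

\subsection{Seeds and mutations}

Let $\bbP$ be a semifield with addition $\oplus$.
Its group ring $\bbZ\bbP$ is a domain, because $\bbP$ is torsion-free \cite{FZ02}.
We write $\bbQ\bbP$ for the field of fractions, and $\calF$ for
a field of rational functions in $n$ variables over $\bbQ\bbP$.
A {\em seed\/} $(\bfx,\bfy,B)$ consists of a free generating set $\bfx=(x_1,\dots,x_n)$
of $\calF$ over $\bbQ\bbP$, a tuple $\bfy\in\bbP^n$,
and a skew-symmetrizable $n\times n$ integer matrix $B=(b_{ij})$.
In particular, $b_{ii}=0$, and $b_{ij}$ and $-b_{ji}$ have the same sign
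(positive, negative, or zero). We put
\begin{align}
\hat y_i=y_i\prod_{j=1}^n x_j^{b_{ji}}.
\end{align}

Fix positive integers $\bfd=(d_1,\dots,d_n)$ and elements $\bfz=(z_{k,s})$ of $\bbP$,
where $0\le s\le d_k$, such that $z_{k,0}=1$ and $z_{k,s}=z_{k,d_k-s}$. Let
\begin{align}
Z_k(v)=\sum_{s=0}^{d_k}z_{k,s}v^s,
\qquad
Z_k\vert_{\bbP}(v)=\bigoplus_{s=0}^{d_k}z_{k,s}v^s,
\qquad
[a]_+=\max(a,0).
\end{align}

\begin{defn}
The {\em mutation at $k$\/} sends $(\bfx,\bfy,B)$ to the seed $(\bfx',\bfy',B')$
given as follows, where $i,j\neq k$ and $\ve=\pm1$:
\begin{gather}
\label{eq:bmut}
b'_{ij}=b_{ij}+d_k\bigl([-b_{ik}]_+b_{kj}+b_{ik}[b_{kj}]_+\bigr),
\quad b'_{ik}=-b_{ik},\quad b'_{kj}=-b_{kj},\quad b'_{kk}=0,
\\
\label{eq:ymut}
y'_k=y_k^{-1},\qquad
y'_i=y_i\,y_k^{d_k[\ve b_{ki}]_+}\,Z_k\vert_{\bbP}(y_k^{\ve})^{-b_{ki}},
\\
\label{eq:xmut}
x'_k=x_k^{-1}\Biggl(\prod_{\ell=1}^n x_\ell^{d_k[-\ve b_{\ell k}]_+}\Biggr)
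\frac{Z_k(\hat y_k^{\ve})}{Z_k\vert_{\bbP}(y_k^{\ve})},
\qquad x'_i=x_i.
\end{gather}
\end{defn}

The two signs $\ve$ give the same result, since $Z_k(v^{-1})=v^{-d_k}Z_k(v)$,
likewise for $Z_k\vert_\bbP$, and $[-a]_+=[a]_+-a$.
Mutating twice at $k$, with opposite signs, returns the original seed.

Let $\bbT_n$ be the $n$-regular tree in which the edges at each vertex
carry the labels $1,\dots,n$.
A {\em $(\bfd,\bfz)$-cluster pattern in $\bbP$\/} is a family of seeds
$(\bfx_t,\bfy_t,B_t)$, $t\in\bbT_n$, related by the mutation at $k$ along every edge labeled $k$.
Their entries are denoted by $x^t_i$, $y^t_i$, $b^t_{ij}$.
We choose an initial vertex $t_0$, and we omit the index $t_0$ from the notation.

\subsection{Mutations in matrix form}

Tuples with entries in an abelian group are multiplied componentwise.
For such a tuple $\bfa$ and an integer matrix $M=(m_{ij})$, let
\begin{align}
\bfa^M=\Biggl(\prod_{j=1}^n a_j^{m_{ji}}\Biggr)_{i=1}^n,
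\qquad\text{so that}\qquad
(\bfa^M)^N=\bfa^{MN},\qquad \hat\bfy=\bfy\,\bfx^B.
\end{align}
Let $\langle a\rangle_k$ be the tuple with $a$ in the $k$th place and $1$ elsewhere.

Given $B$ and $k$, let $E$ be the identity matrix with its $k$th column modified,
and let $H$ be the identity matrix with its $k$th row modified, by
\begin{align}
\label{eq:EH}
e_{kk}=h_{kk}=-1,\qquad e_{ik}=d_k[-b_{ik}]_+,\qquad h_{ki}=d_k[b_{ki}]_+\qquad(i\ne k).
\end{align}
Put $\bfq=\langle Z_k\vert_\bbP(y_k)\rangle_k$ and $\hat\bfq=\langle Z_k(\hat y_k)\rangle_k$.
Then \eqref{eq:ymut} and \eqref{eq:xmut} with $\ve=1$ say that
\begin{align}
\label{eq:mat}
\bfy'=\bfy^H\bfq^{B'},\qquad \bfx'=\bfx^E\,\hat\bfq/\bfq.
\end{align}

\begin{lem}[{cf.~\cite{BFZ05}, \cite[Proposition 3.9]{FZ07}}]
\label{lem:basic}
We have $EB'=BH$ and $\hat\bfy'=\hat\bfy^H\hat\bfq^{B'}$.
In particular, the $\hat y$-variables obey \eqref{eq:ymut}, for either sign $\ve$,
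with $Z_k$ in place of $Z_k\vert_\bbP$.
\end{lem}

\begin{proof}
By \eqref{eq:bmut}, the $(i,j)$ entries of $EB'$ and $BH$ are both equal to
$b_{ij}+d_kb_{ik}[b_{kj}]_+$ if $j\neq k$, and to $-b_{ik}$ if $j=k$. Therefore,
\begin{align*}
\hat\bfy'=\bfy'(\bfx')^{B'}
=\bfy^H\bfq^{B'}\,\bfx^{EB'}(\hat\bfq/\bfq)^{B'}
=(\bfy\,\bfx^B)^H\hat\bfq^{B'}.
\end{align*}
\end{proof}

\section{Separation formulas for generalized cluster patterns}

In this section we prove \eqref{eq:intro}, first in an unnormalized form
and then in its final form.

\subsection{$Y$-functions and $f$-functions}

Regard $\bfy$ and $\bfz$ for a moment as formal variables,
subject only to $z_{k,0}=1$ and $z_{k,s}=z_{k,d_k-s}$.
Let $\Qsf(\bfy,\bfz)$ be the semifield of all ratios of nonzero polynomials in
$\bfy,\bfz$ with nonnegative integer coefficients.
Given a pattern in $\bbP$, an element $f$ of $\Qsf(\bfy,\bfz)$ has two evaluations
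at the initial seed,
\begin{align}
\bar f=f\vert_\bbP(\bfy,\bfz)\in\bbP,
\qquad
\hat f=f\vert_\calF(\hat\bfy,\bfz)\in\calF^\times.
\end{align}
The first uses $\oplus$, and the second uses $+$.
The second is defined because a nonempty sum of Laurent monomials in $\bfx$
with coefficients in $\bbP$ is nonzero in $\bbZ\bbP[\bfx^{\pm1}]$.
Both evaluations respect sums, products, and quotients.

The {\em $Y$-functions\/} $Y^t_i\in\Qsf(\bfy,\bfz)$ are obtained by running \eqref{eq:ymut}
in $\Qsf(\bfy,\bfz)$ from the formal initial variables and the matrix $B$.
By \eqref{eq:ymut} and Lemma \ref{lem:basic}, their evaluations are
\begin{align}
\label{eq:Yeval}
\bar Y^t_i=y^t_i,\qquad \hat Y^t_i=\hat y^t_i.
\end{align}

\begin{defn}
We define integer matrices $E_t$, $H_t$ and tuples $\bff_t=(f^t_1,\dots,f^t_n)$ in
$\Qsf(\bfy,\bfz)$ as follows.
At $t_0$, let $E_{t_0}=H_{t_0}=I$ and $\bff_{t_0}=(1,\dots,1)$.
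For an edge from $t$ to $t'$ labeled $k$ and directed {\em away from $t_0$}, let
\begin{align}
\label{eq:frec}
E_{t'}=E_tE,\qquad H_{t'}=H_tH,\qquad
\bff_{t'}=\bff_t^{E}\,\bfQ,\qquad \bfQ=\langle Z_k(Y^t_k)\rangle_k,
\end{align}
where $E$ and $H$ are the matrices \eqref{eq:EH} for $B_t$ and $k$.
We call $f^t_i$ the {\em $f$-functions}.
\end{defn}

These data depend only on $\bfd$, $B$, and the labels on the path from $t_0$ to $t$.

\begin{prop}
\label{prop:rough}
Every $(\bfd,\bfz)$-cluster pattern in $\bbP$ satisfies
\begin{align}
\label{eq:rough}
\bfy_t=\bfy^{H_t}\,\bar\bff_t^{B_t},
\qquad
\bfx_t=\bfx^{E_t}\,\hat\bff_t/\bar\bff_t.
\end{align}
\end{prop}

\begin{proof}
This is clear at $t_0$. Assume it at $t$, and take an edge as in \eqref{eq:frec}.
By \eqref{eq:Yeval}, the tuples $\bfq$ and $\hat\bfq$ of this mutation are
$\bar\bfQ$ and $\hat\bfQ$. Thus \eqref{eq:mat} and $B_tH=EB_{t'}$ give
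\begin{align*}
\bfy_{t'}&=\bfy^{H_tH}\,\bar\bff_t^{B_tH}\,\bar\bfQ^{B_{t'}}
=\bfy^{H_{t'}}\bigl(\bar\bff_t^{E}\bar\bfQ\bigr)^{B_{t'}}
=\bfy^{H_{t'}}\,\bar\bff_{t'}^{B_{t'}},\\
\bfx_{t'}&=\bfx^{E_tE}\,\bigl(\hat\bff_t^E\hat\bfQ\bigr)\big/\bigl(\bar\bff_t^E\bar\bfQ\bigr)
=\bfx^{E_{t'}}\,\hat\bff_{t'}/\bar\bff_{t'}.
\end{align*}
\end{proof}

\subsection{Laurent property}

Let $\Trop=\Trop(\bfy,\bfz)$ be the group of Laurent monomials in the formal variables
$\bfy,\bfz$, made into a semifield by letting $\oplus$ take the minimum of the exponents
of each variable.
The pattern in $\Trop$ with the formal $\bfy$ as its initial coefficients and
the formal $\bfz$ as its mutation data is said to have {\em principal coefficients}.
For this pattern, $\calF=\bbQ(\bfx,\bfy,\bfz)$.

\begin{prop}
\label{prop:Laurent}
Every $f^t_i$ belongs to $\bbZ[\bfy^{\pm1},\bfz^{\pm1}]$.
\end{prop}

\begin{proof}
We use induction on the distance $m$ from $t_0$ to $t$, for all $B$ simultaneously.
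If $m\leq1$, then $f^t_i$ is $1$ or $Z_i(y_i)$.
Let $m\geq2$, and consider the pattern with principal coefficients.
It suffices to show that $x^t_i$ belongs to
\begin{align*}
R=\bbZ[\bfx^{\pm1},\bfy^{\pm1},\bfz^{\pm1}].
\end{align*}
Indeed, then $\hat f^t_i\in R$ by \eqref{eq:rough}, and we may set $x_1=\dots=x_n=1$.

Let the path to $t$ begin with $t_0,t_1,t_2$, along edges labeled $j$ and $k\ne j$,
and let $t_3$ be joined to $t_2$ by the edge labeled $j$.
Both $t_1$ and $t_3$ are at distance less than $m$ from $t$.
Apply \eqref{eq:rough} to our pattern with $t_1$ or $t_3$ as the initial vertex.
The denominator lies in $\Trop$, so the induction hypothesis gives
\begin{align}
\label{eq:two}
x^t_i\in R[\bfx_{t_1}^{\pm1}]\cap R[\bfx_{t_3}^{\pm1}].
\end{align}

Choose $\ve=\pm1$ with $\ve b_{jk}\le0\le\ve b_{kj}$, and put $u=y_k^{\ve}$.
Let $A$ be the ring of integer Laurent polynomials in all the variables
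$\bfx,\bfy,\bfz$ except $y_k$, and let $K$ be its field of fractions.
Then $R=A[u^{\pm1}]$, and we view $\calF=K(u)$ inside the field $K((u))$ of
formal Laurent series. We claim that
\begin{itemize}
\item[(i)] the entries of $\bfx_{t_1}$ are units of $K[u^{\pm1}]$,
\item[(ii)] the entries of $\bfx_{t_3}$ are units of $A((u))=A[[u]][u^{-1}]$.
\end{itemize}
Granting this, \eqref{eq:two} shows that the expansion of $x^t_i$ in $u$
has finitely many terms and has all its coefficients in $A$.
That is, $x^t_i\in R$.

To prove the claim we perform the three mutations, using \eqref{eq:xmut} and
Lemma \ref{lem:basic}. Write $\doteq$ for equality up to a Laurent monomial in
$\bfx,\bfy,\bfz$, and put $p=Z_j(\hat y_j)\in A$. The first mutation gives
\begin{align*}
x^{t_1}_j\doteq p,\qquad
\hat y^{t_1}_j=\hat y_j^{-1},\qquad
w:=(\hat y^{t_1}_k)^{\ve}
=\bigl(\hat y_k\hat y_j^{d_j[b_{jk}]_+}\bigr)^{\ve}p^{|b_{jk}|}\in up^{|b_{jk}|}A.
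\end{align*}
This proves (i). Put $r=Z_k(w)\in 1+up^{|b_{jk}|}A[u]$.
We do the second mutation with the sign $\ve$,
for which $[-\ve b^{t_1}_{jk}]_+=[\ve b^{t_1}_{kj}]_+=0$,
and the third with the sign $-1$. They give
\begin{align*}
x^{t_3}_k=x^{t_2}_k\doteq r,\qquad
\hat y^{t_2}_j=\hat y_j^{-1}r^{b_{kj}},\qquad
x^{t_3}_j\doteq r^{d_j[b_{kj}]_+}\,\frac{Z_j(\hat y_jr^{-b_{kj}})}{p}.
\end{align*}
Now $r^{-b_{kj}}$ lies in the multiplicative group $1+upA[[u]]$:
either $b_{kj}=0$, or else $b_{jk}\ne0$ and $r$ itself lies in this group.
Hence
\begin{align*}
Z_j(\hat y_jr^{-b_{kj}})\in Z_j(\hat y_j)+upA[[u]]=p\,(1+uA[[u]]).
\end{align*}
So both $x^{t_3}_k$ and $x^{t_3}_j$ are monomials times elements of $1+uA[[u]]$.
The other entries of $\bfx_{t_3}$ are initial variables, and (ii) follows.
\end{proof}

\subsection{$c$-vectors, $F$-polynomials, and $g$-vectors}

We now normalize the $f$-functions.
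If $v$ is a Laurent monomial in $\bfy$ alone, then so is $Z_k\vert_{\Trop}(v)$,
because $z_{k,0}=1$.
By \eqref{eq:ymut} and \eqref{eq:frec}, it follows that no $z$-variable ever occurs in
$Y^t_i\vert_{\Trop}$ or $f^t_i\vert_{\Trop}$.
Thus $\bff_t\vert_{\Trop}=\bfy^{M_t}$ for an integer matrix $M_t$.
Define a tuple $\bfPhi_t=(\Phi^t_1,\dots,\Phi^t_n)$ in $\Qsf(\bfy,\bfz)$ by
\begin{align}
\bff_t=\bfy^{M_t}\bfPhi_t,\qquad\text{so that}\qquad \Phi^t_i\vert_{\Trop}=1.
\end{align}
Since $\hat\bfy/\bfy=\bfx^B$, the formulas \eqref{eq:rough} become, for every pattern,
\begin{align}
\label{eq:fine}
\bfy_t=\bfy^{H_t+M_tB_t}\,\bar\bfPhi_t^{B_t},
\qquad
\bfx_t=\bfx^{E_t+BM_t}\,\hat\bfPhi_t/\bar\bfPhi_t.
\end{align}

Give $R$ the $\bbZ^n$-grading in which $\deg x_i$ is the unit vector $\bfe_i$,
$\deg y_i=-B\bfe_i$, and $\deg z_{k,s}=0$. Then $\deg\hat y_i=0$.

\begin{prop}[{cf.~\cite[Lemma 3.6, Propositions 3.3 and 3.13]{Nak15}}]
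\label{prop:principal}
In the pattern with principal coefficients, each $y^t_i$ is a Laurent monomial in $\bfy$,
and each $x^t_i$ is a homogeneous element of $\bbZ[\bfx^{\pm1},\bfy,\bfz]$.
\end{prop}

\begin{proof}
For this pattern $\bar\Phi^t_i=1$, so \eqref{eq:fine} reads
\begin{align}
\label{eq:principal}
\bfy_t=\bfy^{H_t+M_tB_t},\qquad \bfx_t=\bfx^{E_t+BM_t}\,\bfPhi_t(\hat\bfy,\bfz).
\end{align}
It only remains to see that $\Phi^t_i\in\bbZ[\bfy,\bfz]$.
It is a Laurent polynomial by Proposition \ref{prop:Laurent}.
Write $\Phi^t_i=P_1/P_2$, where $P_1$ and $P_2$ are polynomials with nonnegative integer coefficients.
For each variable $v$, the lowest exponent of $v$ in $\Phi^t_i$ is the difference of its
lowest exponents in $P_1$ and $P_2$.
This difference is the exponent of $v$ in $\Phi^t_i\vert_{\Trop}=1$, which is zero.
\end{proof}

This justifies the following definition, which is the one in \cite{Nak15}.

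\begin{defn}
For the pattern with principal coefficients, write
\begin{align}
y^t_i=\prod_{j=1}^ny_j^{c^t_{ji}},\qquad
\deg x^t_i=\sum_{j=1}^n g^t_{ji}\bfe_j,\qquad
F^t_i=x^t_i\vert_{x_1=\dots=x_n=1}\in\bbZ[\bfy,\bfz].
\end{align}
The columns of $C^t=(c^t_{ij})$ and of $G^t=(g^t_{ij})$ are the {\em $c$-vectors\/}
and the {\em $g$-vectors}, and the $F^t_i$ are the {\em $F$-polynomials}.
\end{defn}

\subsection{Main formulas}

We can now conclude.

\begin{thm}[{\cite[Theorems 3.22 and 3.23]{Nak15}}]
\label{thm:main}
The $F$-polynomials belong to $\bbZ[\bfy,\bfz]\cap\Qsf(\bfy,\bfz)$.
For every semifield $\bbP$ and every $(\bfd,\bfz)$-cluster pattern in $\bbP$
with initial exchange matrix $B$, we have, for all $t$ and $i$,
\begin{align}
y^t_i&=\prod_{j=1}^n y_j^{c^t_{ji}}\prod_{j=1}^n F^t_j\vert_{\bbP}(\bfy,\bfz)^{b^t_{ji}},
\\
\label{eq:mainx}
x^t_i&=\Biggl(\prod_{j=1}^n x_j^{g^t_{ji}}\Biggr)
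\frac{F^t_i\vert_{\calF}(\hat\bfy,\bfz)}{F^t_i\vert_{\bbP}(\bfy,\bfz)}.
\end{align}
\end{thm}

\begin{proof}
From \eqref{eq:principal} we read off
\begin{align}
\label{eq:CGF}
C^t=H_t+M_tB_t,\qquad G^t=E_t+BM_t,\qquad F^t_i=\Phi^t_i.
\end{align}
So the two formulas are exactly \eqref{eq:fine}.
\end{proof}

\begin{rem}
Two familiar facts come out as consequences.
By \eqref{eq:mainx} we have $x^t_i\in\bbZ\bbP[\bfx^{\pm1}]$,
which is the Laurent property of \cite{CS14} for the patterns considered here.
Also, Lemma \ref{lem:basic} gives $E_tB_t=BH_t$,
so that \eqref{eq:CGF} yields the duality $G^tB_t=BC^t$.
For $\bfd=(1,\dots,1)$ the whole argument applies to ordinary cluster algebras.
\end{rem}

\subsection{Example}

Let us follow the construction in the running example of \cite{Nak15}, where
\begin{align}
\bfd=(2,1),\quad Z_1(v)=1+zv+v^2,\quad Z_2(v)=1+v,\quad
B=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
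\end{align}
We mutate at $1,2,1$ to reach $t_1,t_2,t_3$.
At each step $E=H$ is diagonal, and we find $E_{t_3}=H_{t_3}=\mathrm{diag}(1,-1)$ and $B_{t_3}=-B$.
With $p=1+zy_1+y_1^2$ and $r=1+y_2p$, we have $\bff_{t_1}=(p,1)$, $\bff_{t_2}=(p,r)$,
$f^{t_3}_2=r$, and
\begin{align}
f^{t_3}_1=\frac{Z_1(y_1^{-1}r)}{p}=y_1^{-2}\bigl(1+2y_2+zy_1y_2+y_2^2p\bigr).
\end{align}
The polynomial in parentheses is $F^{t_3}_1$.
The monomial in front of it gives $M_{t_3}=\mathrm{diag}(-2,0)$, and \eqref{eq:CGF} yields
\begin{align}
C^{t_3}=\begin{pmatrix}1&-2\\0&-1\end{pmatrix},\qquad
G^{t_3}=\begin{pmatrix}1&0\\-2&-1\end{pmatrix}.
\end{align}
These agree with $F_1(4)$, $C(4)$, and $G(4)$ in \cite[Section 3.4]{Nak15}.

\end{document}
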